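\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Twisted Reflection Double of a Lorentz-Violating BTZ-Like Black Hole:
Exact Vacuum Wormholes and Dirac Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The optical geometry of the BTZ-like black hole of Einstein--bumblebee gravity
has a smooth two-ended reflection double. Guvendi and Mustafa solved massless
Dirac scattering on this prescribed metric and left open whether it solves the
field equations. We answer that question for stationary, axisymmetric bumblebee
fields. On their branch, $\lambda=1+\ell_{\mathrm{LV}}>0$, the double is not a
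solution, even with matter obeying the null energy condition. A uniform twist of
the time direction, which leaves the spatial double unchanged, removes the
obstruction. The result is a family of smooth, geodesically complete, globally
hyperbolic, traversable vacuum wormholes of the action that yields the black
hole. We find every supporting field that has a radial component. For
$\lambda>0$ and $\Lambda<0$, such a field exists if and only if the curvature
coupling $\alpha=\xi/\kappa$ exceeds $3$ and
$\ell_{\mathrm{LV}}>(2\alpha-1)/(\alpha^2-3\alpha+1)$. The twist it requires has
a sharp lower bound, which matter obeying the null energy condition cannot
reduce. We then solve Dirac scattering on these backgrounds for arbitrary mass.
The known amplitudes are recovered at zero twist and mass. The twist adds a
second family of poles and can produce transmission peaks at real energy.
Dynamical stability is not addressed.
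\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Three-dimensional gravity with a negative cosmological constant contains the
Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ}, for which many
geometric and wave problems can be solved in closed form. The optical section of
its static exterior is half of a hyperbolic cylinder. This fact underlies the
graphene analogy of Cveti\v{c} and Gibbons \cite{CveticGibbons}. The full
cylinder has two ends and has been studied as an optical wormhole
\cite{BTZWormhole}.

In bumblebee gravity, a vector field of fixed norm breaks local Lorentz symmetry
and couples to the Ricci tensor \cite{Kostelecky2004}. Exact black holes with a
radial vector are known in four dimensions \cite{Casana}. Ding \textit{et al.}
found their BTZ-like counterpart, which requires a Lagrange-multiplier potential
\cite{Ding}. The vector is a closed one-form in both cases, and solutions of
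that kind can be generated from Einstein spaces \cite{Ovcharenko}.

In general relativity, a traversable throat requires a violation of the null
energy condition (NEC) \cite{MorrisThorne}. A curvature coupling changes this
requirement. Four-dimensional bumblebee wormholes have been constructed with
matter sources \cite{Ovgun,DingPhantom,Araujo} and, in a model with an extra
$B^2R$ coupling, in vacuum \cite{ZhuLi}.

Guvendi and Mustafa \cite{GM} recently derived the optical geometry of the black
hole of Ref.~\cite{Ding}, doubled it by reflection, and obtained the exact
massless Dirac amplitudes on the double. They stressed that the double is a
prescribed metric. As the first problem for further work, they asked whether a
regular Einstein--bumblebee configuration can produce it.

We solve this problem for bumblebee fields that share the symmetries of the
metric. On the parameter branch of Ref.~\cite{GM}, the ultrastatic double is
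excluded. The same spatial surface, however, is the orbit space of an exact
stationary vacuum wormhole, and Dirac scattering on that wormhole remains
solvable. Section~\ref{sec:double} introduces the action and the twisted double,
and Sec.~\ref{sec:geo} establishes its causal structure.
Section~\ref{sec:eqs} reduces the field equations, and Sec.~\ref{sec:vac} solves
them. Section~\ref{sec:bound} proves the twist bound and settles the untwisted
case. Section~\ref{sec:dirac} treats Dirac scattering, Sec.~\ref{sec:lit}
compares the results with earlier work, and Sec.~\ref{sec:conc} concludes.

\section{The twisted reflection double}\label{sec:double}

The signature is $(-++)$, and $c=\hbar=1$. We use the action of
Ref.~\cite{Ding}, with gravitational coupling $\kappa>0$, curvature coupling
$\xi$, and vacuum value $b>0$. After a factor $\sqrt{\kappa}$ is absorbed into
the bumblebee field, it reads
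\begin{equation}
I=\frac1\kappa\int\dd^3x\sqrt{-g}\left[\frac{R-2\Lambda}{2}
+\frac\alpha2B^\mu B^\nu R_{\mu\nu}-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac\eta2\left(B^\mu B_\mu-X\right)\right]+I_{\mathrm m},
\label{eq:action}
\end{equation}
where $F=\dd B$, $\eta$ is the multiplier field, and
\begin{equation}
\alpha=\frac\xi\kappa,\qquad X=\pm\kappa b^2,\qquad
\lambda=1+\ell_{\mathrm{LV}}=1+\alpha X .
\end{equation}
The matter action $I_{\mathrm m}$ does not contain $B$. Vacuum means
$I_{\mathrm m}=0$. We exclude the degenerate value $\lambda=0$ throughout. The
branch studied in Ref.~\cite{GM} has $X>0$, $\lambda>0$, and
$\Lambda=\lambda\Lambda_e<0$.

The spatial reflection double is the complete surface
\begin{equation}
\dd\sigma^2=\dd\rho^2+C^2\dd\phi^2,\qquad C=\ell\cosh x,\qquad
x=q\rho\in\mathbb R,\qquad \phi\sim\phi+2\pi .
\label{eq:double}
\end{equation}
For the black hole of mass parameter $\mu$, one has $q^2=-\mu\Lambda_e$ and
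$\ell^{-2}=-\Lambda$ \cite{GM}. We allow any $q,\ell>0$ and consider
\begin{equation}
\dd s^2=-\left(\dd t+\tau\ell\sinh x\,\dd\phi\right)^2+\dd\sigma^2,
\qquad |\tau|<1 .
\label{eq:twisted}
\end{equation}
We call the constant $\tau$ the twist. The spacetime of Ref.~\cite{GM} is the
member $\tau=0$. An orthonormal coframe is
\begin{equation}
e^0=\dd t+\tau\ell\sinh x\,\dd\phi,\qquad e^1=\dd\rho,\qquad e^2=C\dd\phi,
\qquad \dd e^0=\tau q\,e^1\wedge e^2 .
\label{eq:frame}
\end{equation}
The unit Killing field $\partial_t$ therefore has uniform vorticity, and the
metric on its space of orbits is Eq.~(\ref{eq:double}) for every $\tau$. The
optical geometry is of Randers type \cite{GibbonsHerdeiro}, with the double as
its Riemannian part. Locally, Eq.~(\ref{eq:twisted}) is a causal G\"odel-type
metric \cite{ReboucasTiomno}, or equivalently a squashed AdS$_3$
\cite{RoomanSpindel}.

\section{Causal structure and throat accessibility}\label{sec:geo}

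The circles of fixed $t$ and $\rho$ have squared radius
\begin{equation}
g_{\phi\phi}=\ell^2\left[1+(1-\tau^2)\sinh^2x\right].
\end{equation}
This function has a single nondegenerate minimum, at $x=0$, and diverges at
both ends. The throat radius is $\ell$.

Let $|\gamma'|_\sigma$ be the speed of the projection of a curve $\gamma$ onto
the double. A future-directed causal curve satisfies
$e^0(\gamma')\geq|\gamma'|_\sigma$. Since $e^0=\dd t+\tau\tanh x\,e^2$, the time
$t$ increases strictly along it, and
\begin{equation}
\dd t(\gamma')\geq(1-|\tau|)\,|\gamma'|_\sigma .
\end{equation}
If $t$ stays bounded in one direction, the projection has finite length in that
direction. The double is complete, so the curve then has an endpoint. Every
slice of constant $t$ is thus a Cauchy surface, and the spacetime is globally
hyperbolic.

Along an affinely parametrized geodesic, $\mathcal E=e^0(\gamma')$ and
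$\mathcal L=g(\gamma',\partial_\phi)$ are conserved. Hence $|\gamma'|_\sigma$ is
constant and $\dd t(\gamma')$ is bounded, which proves geodesic completeness.
For a null geodesic with affine parameter $s$,
\begin{equation}
\left(\frac{\dd\rho}{\dd s}\right)^2=\mathcal E^2-
\left(\frac{\mathcal L}{\ell}\sech x+\tau\mathcal E\tanh x\right)^2 .
\end{equation}
The subtracted square has supremum $\mathcal L^2/\ell^2+\tau^2\mathcal E^2$. A
ray therefore travels from one end to the other precisely when
\begin{equation}
|\mathcal L/\mathcal E|<\ell\sqrt{1-\tau^2}.
\label{eq:cross}
\end{equation}
The geometry is traversable for all $|\tau|<1$, and $\tau=0$ gives the
threshold of Ref.~\cite{GM}.

\section{Stationary field equations}\label{sec:eqs}

We reduce the action with the variables that Cl\'ement used for
three-dimensional Einstein--Maxwell theory \cite{Clement}. With $x^i=(t,\phi)$
and all functions depending only on a radial coordinate $y$, write
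\begin{equation}
\begin{gathered}
\dd s^2=g_{ij}\dd x^i\dd x^j+\frac{N^2\dd y^2}{\Delta},\qquad
B=B_i\dd x^i+u\,\dd\rho,\qquad \dd\rho=\frac{N\dd y}{\sqrt\Delta},\\
g_{ij}=\begin{pmatrix}-P&S\\S&Q\end{pmatrix},\qquad
\Delta=PQ+S^2,\qquad
\Pi^{ij}\equiv\Delta g^{ij}=\begin{pmatrix}-Q&S\\S&P\end{pmatrix}.
\end{gathered}
\label{eq:general}
\end{equation}
Then $\sqrt{-g}=N$. A dot denotes $N^{-1}\dd/\dd y$, and we set
$D=\dot P\dot Q+\dot S^2$. The Gauss--Codazzi equations for the flat surfaces
of constant $y$ give
\begin{equation}
R^i{}_j=-\tfrac12\left(\Pi^{ik}\dot g_{kj}\right)^{\displaystyle\cdot},\qquad
R^\rho{}_\rho=\tfrac12\left(D-\ddot\Delta\right),\qquad R_{i\rho}=0 .
\end{equation}
Differentiate $\Pi^{ik}g_{kj}=\Delta\delta^i_j$ twice and use
$\dot\Pi^{ik}\dot g_{kj}=D\delta^i_j$. This yields
\begin{equation}
R^{ij}=R^\rho{}_\rho\,g^{ij}+\tfrac12\ddot\Pi^{ij},\qquad
R=\tfrac12D-\ddot\Delta ,
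\label{eq:ricci}
\end{equation}
so that
$B^\mu B^\nu R_{\mu\nu}=B^\mu B_\mu R^\rho{}_\rho+\tfrac12\ddot\Pi^{ij}B_iB_j$.
We replace $\eta$ by the shifted multiplier
$\M=\eta-\alpha R^\rho{}_\rho$. Up to total derivatives, the vacuum Lagrangian
is then
\begin{equation}
L=N\left[\frac\lambda4D-\frac\alpha2\dot\Pi^{ij}B_i\dot B_j
-\frac12\Pi^{ij}\dot B_i\dot B_j-\Lambda
-\frac\M2\left(u^2+g^{ij}B_iB_j-X\right)\right].
\label{eq:reduced}
\end{equation}

No equation is lost in this reduction. The action has no explicit coordinate
dependence. On fields that depend only on $y$, its Euler--Lagrange expressions
therefore equal those of the reduced Lagrangian, provided every component is
varied. The only components omitted in Eq.~(\ref{eq:general}) are $g_{iy}$. The
diffeomorphism $\delta x^i=f^i(y)$ is a symmetry, and its only first-order
effects are $\delta g_{iy}=g_{ij}\partial_yf^j$ and
$\delta B_y=B_j\partial_yf^j$. The vacuum $iy$ equations are thus algebraic
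consequences of the radial bumblebee equation.

Variation of $\M$ fixes the norm. Variation of $u$ and $B_i$ gives
\begin{equation}
\M u=0,\qquad
\left(\Pi^{ij}\dot B_j\right)^{\displaystyle\cdot}
+\frac\alpha2\ddot\Pi^{ij}B_j=\M g^{ij}B_j .
\label{eq:vector}
\end{equation}
For the variation of $\Pi^{ij}$, we use $\delta\Delta=g_{ij}\delta\Pi^{ij}$ and
$\delta D=\dot g_{ij}\delta\dot\Pi^{ij}$. Matter enters through
$\delta I_{\mathrm m}=-\frac12\int\sqrt{-g}\,T_{\mu\nu}\delta g^{\mu\nu}$. The
result is
\begin{equation}
\left(\lambda g_{ij}-\alpha B_iB_j\right)^{\displaystyle\cdot\cdot}
+2\dot B_i\dot B_j
=-\frac{2\M}{\Delta}\left(B_iB_j-g_{ij}g^{kl}B_kB_l\right)
-\frac{2\kappa}{\Delta}
\left[T_{ij}+g_{ij}\left(T^\rho{}_\rho-T^k{}_k\right)\right].
\label{eq:tensor}
\end{equation}
Finally, in vacuum, variation of $N$ gives
\begin{equation}
\Lambda=-\frac\lambda4D+\frac\alpha2\dot\Pi^{ij}B_i\dot B_j
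+\frac12\Pi^{ij}\dot B_i\dot B_j .
\label{eq:constraint}
\end{equation}
From now on $N=1$.

The $\phi\phi$ component of Eq.~(\ref{eq:tensor}) controls the energy
condition. Assume $Q>0$, let $n$ be the unit normal to the slices of constant
$t$, and write $A=B_\phi$. Define
$\N=T_{\mu\nu}n^\mu n^\nu+T_{\rho\rho}$. This is the mean of the contractions of
$T_{\mu\nu}$ with the null vectors $n\pm\partial_\rho$, so the NEC implies
$\N\geq0$. The component becomes
\begin{equation}
\ddot Z=-2\dot A^2-\frac{2Q}{\Delta}\left[\M(B\cdot n)^2+\kappa\N\right],
\qquad Z\equiv\lambda Q-\alpha A^2 .
\label{eq:focus}
\end{equation}

We now specialize to Eq.~(\ref{eq:twisted}). Until the end of
Sec.~\ref{sec:bound}, lengths are measured in units of $q^{-1}$ unless $q$ is
displayed. A prime denotes $\dd/\dd x=C\,\dd/\dd y$, and $H=\tanh x$. The metric
functions are
\begin{equation}
y=\ell\sinh x,\qquad P=1,\qquad S=-\tau y,\qquad
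Q=\ell^2+(1-\tau^2)y^2,\qquad \Delta=C^2 .
\end{equation}
The general smooth, stationary, axisymmetric field is
\begin{equation}
B=w\,e^0+u\,e^1+v\,e^2,\qquad u^2+v^2-w^2=X,
\label{eq:B}
\end{equation}
for which $B_t=w$ and $A=Cv+\tau yw$. Its magnetic component is
\begin{equation}
h\equiv\dot A-\tau y\dot w=v'+Hv+\tau w .
\label{eq:h}
\end{equation}
Since $\Pi^{\phi j}\dot B_j=h$ and $\Pi^{tj}\dot B_j=Sh-\Delta\dot w$,
Eq.~(\ref{eq:vector}) reduces to
\begin{equation}
\M u=0,\qquad h'=\M v,\qquad
w''+Hw'+\alpha(1-\tau^2)w+\tau h=\M w .
\label{eq:vec2}
\end{equation}
These equations hold with or without matter.

\section{The vacuum wormhole}\label{sec:vac}

\subsection{Consequences of the bumblebee equation}\label{sec:conseq}

We first show that either $u\equiv0$ or $\M\equiv0$. Suppose $u(x_0)\neq0$, and
let $J$ be the largest open interval containing $x_0$ on which $\M=0$. On $J$,
Eqs.~(\ref{eq:h}) and (\ref{eq:vec2}) form a linear system for $(v,w,h)$ whose
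coefficients are analytic on $\mathbb R$. Thus $u^2=X+w^2-v^2$ agrees on $J$
with a nonzero function that is analytic on $\mathbb R$. At a finite endpoint of
$J$, the smooth function $u^2$ could therefore vanish only to finite order. It
would be nonzero in a punctured neighborhood, and $\M$ would vanish there,
contrary to the choice of $J$. Hence $J=\mathbb R$.

If $\M\equiv0$, then $h$ is constant. For $\alpha\neq0$, define
\begin{equation}
w_*=-\frac{\tau h}{\alpha(1-\tau^2)},\qquad v_*=h-\tau w_*,\qquad
v_*^2-w_*^2=\frac{h^2}{1-\tau^2}
\left[1-\frac{(\alpha-1)^2}{\alpha^2}\tau^2\right].
\label{eq:star}
\end{equation}
The difference $\tilde w=w-w_*$ obeys
$\tilde w''+H\tilde w'+\alpha(1-\tau^2)\tilde w=0$, and therefore
\begin{equation}
\left[\tilde w'^2+\alpha(1-\tau^2)\tilde w^2\right]'=-2H\tilde w'^2 .
\label{eq:energy}
\end{equation}
For $\alpha>0$, this shows that $\tilde w$ and $\tilde w'$ are bounded on
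$\mathbb R$ and that $\tilde w'$ is square integrable. The differential equation
then bounds $\tilde w''$ and $\tilde w'''$. It follows in turn that
$\tilde w'\to0$, $\tilde w''\to0$, and $\tilde w\to0$ as $|x|\to\infty$.

\subsection{Exact solution}

Consider a vacuum solution with $u\not\equiv0$, so that $\M\equiv0$. The $tt$
component of Eq.~(\ref{eq:tensor}) is
\begin{equation}
\alpha\left(w^2\right)^{\displaystyle\cdot\cdot}=2\dot w^2,
\qquad y\in\mathbb R .
\end{equation}
For $\alpha>0$, the function $w^2$ is convex and bounded. For $\alpha<0$, it is
concave and nonnegative. For $\alpha=0$, the equation gives $\dot w=0$ directly.
In every case $w$ is constant.

Equation~(\ref{eq:h}) now gives $\dot A=h$. The $t\phi$ component of
Eq.~(\ref{eq:tensor}) holds identically, because $\lambda S-\alpha wA$ is linear
in $y$. The $\phi\phi$ component is
\begin{equation}
(\alpha-1)h^2=\lambda(1-\tau^2).
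\label{eq:hsol}
\end{equation}
A real $h$ exists exactly when $\lambda(\alpha-1)>0$. This excludes $\alpha=0$,
where $\lambda=1$. Equations~(\ref{eq:vec2}) and (\ref{eq:h}) then give
\begin{equation}
w=w_*,\qquad v=v_*\tanh x+c\sech x,
\label{eq:vsol}
\end{equation}
with an integration constant $c$. The constraint (\ref{eq:constraint}) becomes
\begin{equation}
\Lambda=-\frac{\lambda\tau^2}{4}-\frac\alpha2\tau w_*h+\frac{h^2}{2}
=-\frac{\lambda\tau^2}{4}+\frac{\lambda}{2(\alpha-1)} .
\end{equation}

Only the norm condition remains. Using $\tanh^2x+\sech^2x=1$, we write it as
\begin{equation}
u^2=c_*^2-c^2+\left(v_*\sech x-c\tanh x\right)^2,
\label{eq:usol}
\end{equation}
where Eqs.~(\ref{eq:star}) and (\ref{eq:hsol}) give
\begin{equation}
c_*^2\equiv X+w_*^2-v_*^2
=\frac{\lambda(\alpha-1)}{\alpha^2}\left(\tau^2-\tau_*^2\right),\qquad
\tau_*^2\equiv\frac{\alpha^2(1+X)}{(\alpha-1)^2\lambda}.
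\label{eq:taustar}
\end{equation}
The symbols $c_*^2$ and $\tau_*^2$ denote real numbers of either sign. The last
square in Eq.~(\ref{eq:usol}) has infimum zero, so $u$ is real everywhere
exactly when $c^2\leq c_*^2$. If the inequality is strict, either square root is
smooth and nowhere zero. At equality, the smooth roots are
$u=\pm(v_*\sech x-c\tanh x)$. They do not vanish identically: $v_*=c_*=0$ would
require $\alpha<0$ and $X<0$, and hence $\lambda(\alpha-1)<0$.

All components of the field equations have now been imposed, and we have the
following classification.

\emph{The twisted double is a vacuum solution with a smooth, stationary,
axisymmetric bumblebee field having $u\not\equiv0$ if and only if}
\begin{equation}
\lambda(\alpha-1)>0,\qquad \tau^2\geq\tau_*^2,\qquad
\Lambda=\frac{\lambda q^2}{4}\left(\frac{2}{\alpha-1}-\tau^2\right).
\label{eq:main}
\end{equation}
\emph{All such fields are given by Eqs.~(\ref{eq:B}), (\ref{eq:star}),
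(\ref{eq:hsol}), (\ref{eq:vsol}), and (\ref{eq:usol}), with $c^2\leq c_*^2$.}

The throat radius $\ell$ is free, and the frame components of $B$ are bounded.
The field strength and the multiplier are
\begin{equation}
F=qh\,e^1\wedge e^2,\qquad \eta=-\alpha q^2\left(1-\tfrac12\tau^2\right).
\label{eq:F}
\end{equation}
Thus $F$ has the uniform normal profile that was imposed on an external test
field in Ref.~\cite{GM}. Here the field equations select that profile for the
bumblebee field itself.

\subsection{Admissible domain and covariant check}

Take $\lambda>0$ and $\Lambda<0$. Equation~(\ref{eq:main}) requires $\alpha>1$,
$\tau_*^2\leq\tau^2<1$, and $\tau^2>2/(\alpha-1)$, and it then fixes $q$. Such a
twist exists exactly when $\alpha>3$ and $\tau_*^2<1$. Substituting
$X=\ell_{\mathrm{LV}}/\alpha$ turns these conditions into
\begin{equation}
\alpha>3,\qquad
\ell_{\mathrm{LV}}>\frac{2\alpha-1}{\alpha^2-3\alpha+1}.
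\label{eq:domain}
\end{equation}
\emph{For every $\Lambda<0$ and all couplings in the open
region~(\ref{eq:domain}), one action admits both the BTZ-like black hole and a
three-parameter family $(\tau,\ell,c)$ of traversable vacuum wormholes.} The
bound on $\ell_{\mathrm{LV}}$ behaves as $2/\alpha$ at large $\alpha$, so the
deformation can be arbitrarily small. With $\ell^{-2}=-\Lambda$, the orbit space
is exactly the double constructed in Ref.~\cite{GM} for
$\mu=4/[\tau^2-2/(\alpha-1)]$.

For example, $\alpha=6$, $X=1/6$, $\tau^2=9/10$, and $c=0$ give $\lambda=2$,
$h=1/5$, $q^2=-4\Lambda$, and
\begin{equation}
B=-\frac\tau3\,e^0+\sqrt{\frac4{15}-\frac14\tanh^2x}\;e^1
+\frac12\tanh x\;e^2 .
\label{eq:example}
\end{equation}

The solution can be tested without the reduced Lagrangian. For constant norm,
the trace of the covariant metric equation of Ref.~\cite{Ding} is
\begin{equation}
3\Lambda-\tfrac12R=\tfrac14F_{\mu\nu}F^{\mu\nu}+\eta X
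-\tfrac\alpha2\left[B^\mu B^\nu R_{\mu\nu}
+\nabla_\mu\nabla_\nu(B^\mu B^\nu)\right].
\label{eq:trace}
\end{equation}
Here $R=\tau^2/2-2$, $F_{\mu\nu}F^{\mu\nu}=2h^2$, and
$B^\mu B^\nu R_{\mu\nu}=X(\tau^2/2-1)-(1-\tau^2)w_*^2$. The radial component of
$\nabla_\nu(B^\mu B^\nu)$ is $u(u'+Hu)-vh=H(X+w_*^2)-v(v_*+h)$, so the double
divergence is $X+w_*^2-v_*(v_*+h)$. Inserting these expressions in
Eq.~(\ref{eq:trace}) reproduces the value of $\Lambda$ in Eq.~(\ref{eq:main}).
For the example~(\ref{eq:example}), both sides equal $1/40$.

\section{Minimal twist and the untwisted double}\label{sec:bound}

We now allow matter and ask whether it can reduce the required twist. Only the
radial condition $\N\geq0$ is used.

\subsection{Fields with a radial component}

Let $\lambda>0$, $\N\geq0$, and $u\not\equiv0$. Then $\M\equiv0$, and
Eq.~(\ref{eq:focus}) gives
\begin{equation}
\ddot Z\leq-2\dot A^2 .
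\label{eq:concave}
\end{equation}
If $\alpha\leq0$, the function $Z\geq\lambda Q$ is positive, unbounded, and
concave on $\mathbb R$, which is impossible.

If $\alpha>0$, Sec.~\ref{sec:conseq} gives $w\to w_*$ and
$\dot A=h+\tau Hw'\to h$ as $y\to\infty$. Hence $A/y\to h$, $v\to v_*$, and
$Z/y^2\to\lambda(1-\tau^2)-\alpha h^2$. Integrating Eq.~(\ref{eq:concave}) twice
shows that the last limit is at most $-h^2$. Therefore
\begin{equation}
(\alpha-1)h^2\geq\lambda(1-\tau^2)>0,
\end{equation}
and in particular $\alpha>1$. The square bracket in Eq.~(\ref{eq:star}) is then
positive, and $u^2\geq0$ at infinity requires
\begin{equation}
X\geq v_*^2-w_*^2\geq\frac{\lambda}{\alpha-1}
\left[1-\frac{(\alpha-1)^2}{\alpha^2}\tau^2\right]>0 .
\end{equation}
Rearranging, we obtain
\begin{equation}
X>0,\qquad\alpha>1,\qquad \tau^2\geq\tau_*^2>0 .
\label{eq:bound}
\end{equation}
\emph{For $\lambda>0$ and $u\not\equiv0$, no matter obeying the NEC can lower the
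twist below $\tau_*$.} The bound is sharp. Whenever $\tau_*<1$, it is attained by
the vacuum solution with $c=c_*=0$ and $\Lambda$ given by Eq.~(\ref{eq:main}).

\subsection{Fields without a radial component at zero twist}\label{sec:noradial}

It remains to treat $\tau=0$ with $u\equiv0$. We show that $\N$ is then negative
somewhere, for either sign of $\lambda$. Here $A=Cv$, $\dot A=h$, and
$\ddot A=\M v/C$, so Eq.~(\ref{eq:focus}) reads
\begin{equation}
\kappa\N=-\lambda+(\alpha-1)h^2+\M\left(\alpha v^2-w^2\right).
\label{eq:N0}
\end{equation}
Up to an overall sign, we may set $(v,w)=\sqrt X(\cosh\zeta,\sinh\zeta)$ for
$X>0$, and $(v,w)=\sqrt{-X}(\sinh\zeta,\cosh\zeta)$ for $X<0$. In both cases
$vw'-wv'=X\zeta'$. Eliminating $\M$ from Eq.~(\ref{eq:vec2}) gives
\begin{equation}
\zeta''+H\zeta'=U(x)\sinh2\zeta,\qquad
U=\tfrac12\operatorname{sgn}(X)\left(\sech^2x-\alpha\right).
\label{eq:zeta}
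\end{equation}
For $\alpha\neq0$, the function $U$ has a nonzero limit $U_\infty$. We claim that
every global solution then satisfies $\zeta,\zeta',\zeta''\to0$ as $x\to\infty$.

\paragraph{Case $U_\infty<0$.}
For large $x$, the function $K=\frac12\zeta'^2-U\sinh^2\zeta$ is nonnegative and
obeys
\begin{equation}
K'=-H\zeta'^2-U'\sinh^2\zeta\leq-\tfrac12\zeta'^2+|U'/U|\,K .
\end{equation}
Because $U'/U$ is integrable, $K$ is bounded and $\zeta'$ is square integrable.
The argument following Eq.~(\ref{eq:energy}) now proves the claim.

\paragraph{Case $U_\infty>0$.}
Restrict to large $x$, where $U\geq U_0>0$. Suppose $\zeta\zeta'>0$ at some
point, with both factors positive without loss of generality. The identity
$(C\zeta')'=CU\sinh2\zeta$ keeps both positive. After integration, it also
bounds $\zeta'$ below by a positive constant at large $x$, so $\zeta\to\infty$.
Regard $Y=1+\zeta'^2$ as a function of $\zeta$. Since $2\zeta'\leq Y$,
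\begin{equation}
\frac{\dd Y}{\dd\zeta}=2\zeta''\geq2U_0\sinh2\zeta-Y .
\end{equation}
Thus $Y$ grows at least as fast as a multiple of $e^{2\zeta}$, and
$\int^\infty\dd\zeta/\zeta'$ converges. The solution would diverge at finite
$x$, a contradiction. Hence $\zeta\zeta'\leq0$ for large $x$, and $\zeta$ has a
finite limit $\zeta_\infty$. L'H\^opital's rule applied to $C\zeta'/C$ gives
$\zeta'\to U_\infty\sinh2\zeta_\infty$. This limit must vanish, which proves the
claim.

The limit of Eq.~(\ref{eq:N0}) follows. For $X>0$, one has $h^2\to X$ and
$\M=h'/v\to0$, so $\kappa\N\to-1-X$. For $X<0$, one has $v,h\to0$, $w^2\to-X$,
and $\M\to\alpha$, so $\kappa\N\to-1$. Both limits are negative.

\paragraph{Case $\alpha=0$.}
Now $\kappa\N=-1-h^2-w(Cw')'/C$. If $\N\geq0$ everywhere, then $w(Cw')'\leq-C$.
The function $w$ has no zero, and we may take $w>0$. Then $Cw'$ decreases
strictly. After reflecting $x$ if necessary, $w'<0$ on some half-line
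$x\geq x_0$. There $(Cw')'\leq-C/w(x_0)$, which gives
$\limsup w'\leq-1/w(x_0)$. This contradicts $w>0$.

\subsection{Status of the ultrastatic double}

Section~\ref{sec:noradial} excludes vacuum solutions with $\tau=0$ and
$u\equiv0$, so Eq.~(\ref{eq:main}) is exhaustive at zero twist. There
$c_*^2=X-\lambda/(\alpha-1)=-(1+X)/(\alpha-1)$. The conditions
$\lambda(\alpha-1)>0$ and $c_*^2\geq0$ are therefore equivalent to $X>0$ and
$\lambda<0$. Together with Eq.~(\ref{eq:bound}), this answers the question of
Ref.~\cite{GM} for all smooth, stationary, axisymmetric bumblebee fields.

\emph{For $\lambda>0$, the ultrastatic double is not a solution for any
$\Lambda$, either in vacuum or with matter obeying the NEC. It is a vacuum
solution if and only if}
\begin{equation}
X>0,\qquad\lambda<0,\qquad \Lambda=\frac{\lambda q^2}{2(\alpha-1)}>0 .
\label{eq:static}
\end{equation}

A different lapse or throat profile does not help if $B$ is tangent to the time
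slices, as it is in the black hole. For any metric~(\ref{eq:general}) with $Q>0$
and $B\cdot n=0$, one has $0\leq A^2/Q\leq X$ and hence
$Z\geq\min(1,\lambda)Q$. The NEC makes $Z$ concave. If $\lambda>0$ and $y$
covers $\mathbb R$, then $Z$ is constant and $Q$ is bounded. A wormhole with
expanding ends and $y\in\mathbb R$ thus needs $B\cdot n\not\equiv0$.

\section{Exact Dirac scattering and resonance structure}\label{sec:dirac}

\subsection{Radial equation and amplitudes}

Consider a test fermion of mass $M$ obeying $(\gamma^a\nabla_a-M)\Psi=0$. We
take $\gamma^0=i\sigma^3$, $\gamma^1=-\sigma^2$, and $\gamma^2=\sigma^1$, so
that $\gamma^0\gamma^1\gamma^2=-1$. In an orthonormal frame,
\begin{equation}
\gamma^a\nabla_a=\gamma^a\left(e_a+\tfrac12\operatorname{div}e_a\right)
+\tfrac14\omega_{[abc]}\gamma^a\gamma^b\gamma^c .
\end{equation}
The Cartan equation gives
$\omega_{abc}\,e^a\wedge e^b\wedge e^c=\eta_{ab}\,e^a\wedge\dd e^b
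=-\tau q\,e^0\wedge e^1\wedge e^2$. The last term is therefore the constant
$\tau q/4$. The dual frame is $e_0=\partial_t$, $e_1=\partial_\rho$, and
$e_2=C^{-1}\partial_\phi-\tau\tanh x\,\partial_t$, and only $e_1$ has nonzero
divergence.

Set $\Psi=C^{-1/2}e^{-iEt+im\phi}(\psi_+,\psi_-)^{\mathsf T}$. Here
$m\in\mathbb Z+\delta$, with $\delta=0$ or $\frac12$ fixed by the spin structure.
The radial equation is
\begin{equation}
\left[-i\sigma^1\partial_x+W\sigma^2+\mu_f\sigma^3\right]\psi=k\psi,\qquad
W=a\sech x+\beta\tanh x,
\label{eq:dirac}
\end{equation}
where
\begin{equation}
k=\frac Eq,\qquad a=\frac m\chi,\qquad \chi=q\ell,\qquad \beta=\tau k,\qquad
\mu_f=\frac Mq-\frac\tau4 .
\end{equation}
The twist shifts the mass and acts as a uniform magnetic field proportional to
the energy. The asymptotic wave number $p$ satisfies
\begin{equation}
p^2=k^2-\mu_f^2-\beta^2=(1-\tau^2)k^2-\mu_f^2 .
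\label{eq:p}
\end{equation}
We first take $k>k_0\equiv|\mu_f|/\sqrt{1-\tau^2}$ and $p>0$.

The lower component is $\psi_-=-i(\psi_+'-W\psi_+)/(k+\mu_f)$, and the radial
current is $2\operatorname{Im}(\bar\psi_+\psi_+')/(k+\mu_f)$. Flux ratios are
therefore the squared amplitude ratios of $\psi_+$. This component solves the
Scarf-II equation
\begin{equation}
-\psi_+''+(W^2+W')\psi_+=(p^2+\beta^2)\psi_+ .
\end{equation}
Its amplitudes at fixed $(a,\beta)$ are known \cite{KhareSukhatme}. We include a
short derivation to fix the phases.

Let $\psi_0=(\cosh x)^\beta e^{a\arctan\sinh x}$, so that $\psi_0'=W\psi_0$. The
substitution $\psi_+=\psi_0f$ gives $f''+2Wf'+(p^2+\beta^2)f=0$. For either sign
$\epsilon=\pm1$, this is the Gauss equation in $z=(1-i\epsilon\sinh x)/2$, with
solution
\begin{equation}
f_\epsilon={}_2F_1\!\left(\beta+ip,\beta-ip;\beta+\tfrac12+i\epsilon a;z\right).
\end{equation}
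The line $\operatorname{Re}z=\frac12$ avoids the branch cut. As
$x\to\varsigma\infty$, with $\varsigma=\pm1$, one has
$-z\sim\frac14e^{|x|}e^{i\epsilon\varsigma\pi/2}$. We apply the large-$z$
connection formula \cite{DLMF} and the gamma-function reflection identity. Up to
a constant factor, $\psi^{(\epsilon)}=\psi_0f_\epsilon$ then behaves as
\begin{equation}
\psi^{(\epsilon)}\sim e^{\varsigma\pi a/2}\left[
e^{\epsilon\varsigma\theta}e^{-ip|x|}
+G\cosh[\pi(p+\epsilon a)]\,e^{-\epsilon\varsigma\bar\theta}e^{ip|x|}\right],
\end{equation}
where $\theta=\frac\pi2(p-i\beta)$ and
\begin{equation}
G=\frac{4^{-2ip}}{\pi}\,
\frac{\Gamma(2ip)\,\Gamma(\beta-ip)}{\Gamma(-2ip)\,\Gamma(\beta+ip)}\,
\Gamma(\tfrac12+ia-ip)\,\Gamma(\tfrac12-ia-ip).
\end{equation}

The combination $e^{-\theta}\psi^{(+)}-e^{\theta}\psi^{(-)}$ has no incoming wave
on the right. After a common factor $-e^{-\pi a/2}$ is removed, its incident,
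transmitted, and reflected coefficients are
\[
2\sinh2\theta,\qquad G\sinh2\pi p,\qquad
G\left\{e^{-i\pi\beta}\cosh[\pi(p-a)]-e^{i\pi\beta}\cosh[\pi(p+a)]\right\}.
\]
The reflection and duplication identities reduce their ratios to
\begin{align}
t&=\frac{\Gamma(\tau k-ip)\,\Gamma(1-\tau k-ip)}{\Gamma(-ip)\,\Gamma(1-ip)}\;
\frac{\Gamma(\frac12+ia-ip)\,\Gamma(\frac12-ia-ip)}{\Gamma^2(\frac12-ip)},
\label{eq:t}\\
r&=-t\left[\frac{\cos(\pi\tau k)\sinh\pi a}{\cosh\pi p}
+i\,\frac{\sin(\pi\tau k)\cosh\pi a}{\sinh\pi p}\right].
\label{eq:r}
\end{align}
Exceptional parameter values follow by continuity. The transmission probability
factorizes:
\begin{equation}
T_m=\mathcal T(k)\,\frac{\cosh^2\pi p}{\sinh^2\pi p+\cosh^2\pi a},\qquad
\mathcal T(k)=\frac{\sinh^2\pi p}{\sinh^2\pi p+\sin^2(\pi\tau k)} .
\label{eq:T}
\end{equation}
Equation~(\ref{eq:r}) gives $|r|^2=1-T_m$. At $\tau=M=0$, one has $p=k$ and
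$\mathcal T=1$, and Eqs.~(\ref{eq:t})--(\ref{eq:T}) become the amplitudes and
probabilities of Ref.~\cite{GM}.

In that limit the transmission increases monotonically with energy. For $|\tau|$
close to $1$ it does not. Let $k_1$ be the first energy above $k_0$ at which
$\tau k_1$ is an integer, and let $k_2=k_1+1/(2|\tau|)$. Then
$T_m(k_1)\geq\sech^2\pi a$, whereas $T_m(k_2)\leq\tanh^2[\pi p(k_2)]$. At fixed
$a$ and $M/q$,
\begin{equation}
p(k_2)^2=(1-\tau^2)(k_2-k_0)(k_2+k_0)\longrightarrow0
\qquad(|\tau|\to1).
\end{equation}
The same bound holds at any fixed number of half-integer steps above $k_1$.
Transmission peaks therefore appear between dips that become arbitrarily deep.

Because $\mathcal T$ is independent of $m$, the channels can be summed. The
second factor of $T_m$ equals
$\frac\pi2\coth(\pi p)\int_{-p}^{p}\sech^2[\pi(a+s)]\,\dd s$. Its Fourier
transform in $a$ is $\coth(\pi p)\sin(\omega p)/\sinh(\omega/2)$. Poisson
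summation gives the total transmission
\begin{equation}
\sum_mT_m=2\chi\,\mathcal T(k)\coth(\pi p)\left[p+\sum_{j=1}^\infty
\cos(2\pi j\delta)\,\frac{\sin(2\pi j\chi p)}{\sinh(\pi j\chi)}\right].
\label{eq:sum}
\end{equation}

\subsection{Poles and bound states}

We continue Eq.~(\ref{eq:t}) along the complex curve~(\ref{eq:p}). Apart from
points where a denominator pole cancels them, there are two families of poles.
The second gamma ratio gives
\begin{equation}
p=\pm a-i\left(n+\tfrac12\right),\qquad k^2=\frac{p^2+\mu_f^2}{1-\tau^2},
\qquad n=0,1,2,\ldots,
\end{equation}
which deforms the resonance lattice of Ref.~\cite{GM}. The first ratio gives
$ip=n+\tau k$ for $n\geq0$ and $ip=n-\tau k$ for $n\geq1$. Substitution in
Eq.~(\ref{eq:p}) yields
\begin{equation}
k=j\tau\pm\sqrt{\mu_f^2-j^2(1-\tau^2)},\qquad j\in\mathbb Z .
\label{eq:newpoles}
\end{equation}
These poles are independent of $m$, and they cancel at $\tau=0$.

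At a real pole with $\operatorname{Im}p=|\tau k|-n>0$ and $n\geq1$, the spinor
decays at both ends. This gives the bound levels
\begin{equation}
k=\pm\left[n|\tau|+\sqrt{\mu_f^2-n^2(1-\tau^2)}\right],\qquad
1\leq n<\frac{|\tau\mu_f|}{\sqrt{1-\tau^2}} .
\label{eq:bound-states}
\end{equation}
In addition, Eq.~(\ref{eq:dirac}) is solved by $(\psi_0,0)$ at $k=\mu_f$ and by
$(0,1/\psi_0)$ at $k=-\mu_f$. Both solutions are normalizable exactly when
$\tau\mu_f<0$. That condition always holds for $M=0$ and $\tau\neq0$. Every
twisted wormhole thus binds a massless fermion at $E=\pm\tau q/4$ in each
angular channel.

\section{Relation to existing bumblebee and warped-geometry analyses}
\label{sec:lit}

The closest work is Ref.~\cite{GM}, which supplies the double, its massless
scattering solution, and the question answered here. The solutions of
Sec.~\ref{sec:vac} have $F\neq0$. They lie outside the radial ansatz of
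Ref.~\cite{Ding} and the closed-form generating method of
Ref.~\cite{Ovcharenko}. They need neither the matter of
Refs.~\cite{Ovgun,DingPhantom,Araujo} nor the extra coupling of
Ref.~\cite{ZhuLi}. The local alternative $\M u=0$ has a four-dimensional
counterpart in the classification of Ref.~\cite{ZhuLi}.

The local metric is not new \cite{ReboucasTiomno,RoomanSpindel}. Warped AdS$_3$
geometries with metric functions quadratic in the radial coordinate arise in
Chern--Simons theories \cite{Moussa} and in conformal Killing gravity, where
wormholes also occur \cite{ClementNouicer}. G\"odel and G\"odel-type universes
have been examined in four-dimensional bumblebee gravity \cite{Santos,Jesus}.
G\"urses obtained G\"odel-type solutions of Einstein--aether theory with a
timelike vector along the fibers \cite{Gurses}.

The action~(\ref{eq:action}) with $X<0$ has a solution of that last kind. For
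$B=\sqrt{-X}\,e^0$, Eq.~(\ref{eq:vec2}) gives $\M=\tau^2+\alpha(1-\tau^2)$ in
units $q=1$. Equations~(\ref{eq:tensor}) and (\ref{eq:constraint}) then reduce to
$\tau^{-2}=1+(\alpha-2)|X|$ and $\Lambda=-q^2/4$. This solution has $u\equiv0$
and does not belong to the spacelike theory of Refs.~\cite{Ding,GM}. To our
knowledge, the spacelike wormholes, the criterion~(\ref{eq:main}), and the
obstructions of Sec.~\ref{sec:bound} have not appeared before.

The Scarf-II amplitudes are those of Ref.~\cite{KhareSukhatme}. Landau-type
fermion levels such as Eq.~(\ref{eq:bound-states}) are familiar in G\"odel-type
spacetimes \cite{Garcia}. Section~\ref{sec:dirac} applies these structures to the
two-ended problem on a self-consistent background. Table~\ref{tab:results} lists
the results with their hypotheses.

\begin{table}[ht]
\caption{Exact results and their domains. The bumblebee field is smooth,
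stationary, and axisymmetric, and $\lambda\neq0$.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lll}
Sector & Result & Domain\\
\hline
Vacuum solutions & Eq.~(\ref{eq:main}), necessary and sufficient
 & $|\tau|<1$, $u\not\equiv0$\\
Black-hole branch & Eq.~(\ref{eq:domain}), necessary and sufficient
 & $\lambda>0$, $\Lambda<0$, $u\not\equiv0$\\
Twist bound & Eq.~(\ref{eq:bound}), sharp & $\lambda>0$, NEC, $u\not\equiv0$\\
Untwisted double & Excluded for $\lambda>0$ & NEC, any $u$\\
Untwisted double & Eq.~(\ref{eq:static}), necessary and sufficient
 & Vacuum, any $u$\\
Dirac scattering & Eqs.~(\ref{eq:t})--(\ref{eq:bound-states})
 & Test field, any $M$, $|\tau|<1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion and conclusions}\label{sec:conc}

The reflection double is realized by an exact vacuum solution of the theory that
contains the BTZ-like black hole. On the branch $\lambda>0$ it appears as the
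orbit space of a stationary wormhole, and it cannot appear as the ultrastatic
product.

The role of the twist can be read from the solution. Equation~(\ref{eq:hsol})
fixes the bumblebee flux needed to hold the throat open. At zero twist and
$\lambda>0$, carrying that flux to infinity would require an azimuthal component
larger than the fixed norm allows. A twist makes the flux source a temporal
component $w_*$, which enters the norm with the opposite sign. The field becomes
real everywhere when $\tau^2$ reaches $\tau_*^2$.

Dirac scattering on these wormholes is exactly solvable and contains the
amplitudes of Ref.~\cite{GM} as a limit. The twist that the field equations
require is visible in the factor $\mathcal T$, in the poles~(\ref{eq:newpoles}),
and in the bound states of a massless fermion.

Three questions remain open. We have not classified fields with $u\equiv0$ at
nonzero twist. We have not considered bumblebee fields that break the symmetries
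of the metric. Most importantly, we have not studied coupled metric and bumblebee
perturbations. Global hyperbolicity of the metric does not establish their
stability or well-posedness, and both properties can fail in bumblebee models
even in flat spacetime \cite{Bailey}. The solutions above provide explicit
backgrounds for that analysis.

\end{document}
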